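\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\begin{document}
\title[Excluding lengths of Littlewood polynomials by hand]
{Littlewood Polynomials of Orders 7, 8, and 9:\\ All but Two Exclusions by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_m$ be the set of $n$ for which some polynomial with $n$ coefficients,
all $\pm1$, is divisible by $(1-x)^m$. Buhler, Golan, Pratt, and Wagon
determined $L_7$, $L_8$, and the elements of $L_9$ below 272. Their
nonexistence proofs rest on integer linear programming and on earlier work of
Boyd and of Berend and Golan. We prove by hand, from first principles, every
nonexistence assertion in that theorem except two. In particular we obtain a
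short proof that $184\notin L_7$, and all the exclusions for $L_9$. The main
tools are a congruence for coefficient sums over classes modulo 9 and a Taylor
expansion modulo 49. The two assertions not reproved are $168\notin L_7$ and
$176\notin L_8$, so this is a partial simplification and not a new proof of
the full theorem.
\end{abstract}
\maketitle

\section{Introduction}

The sets $\{0,2,6,7,8,10\}$ and $\{1,3,4,5,9,11\}$ divide the first twelve
nonnegative integers between them, and each has 6 elements, sum 33, and sum of
squares 253. Give $x^i$ the sign $+$ when $i$ is in the first set and $-$ when
it is in the second. The three coincidences then say that the resulting
polynomial has a triple zero at $x=1$. Such a bipartition is called
3-equipowerful, and in coding theory its sign sequence is a spectral-null word
of order 3.

For which lengths can the zero have order $m$? Boyd \cite{boyd1,boyd2} attacked
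this question by reducing the polynomial modulo 2 and evaluating it at roots of
unity. Berend and Golan \cite{BG} developed the method into congruences for the
sums of the coefficients over residue classes modulo a prime. Buhler, Golan,
Pratt, and Wagon \cite{BGPW} combined those congruences with integer linear
programming (ILP) and obtained the complete answer for $m=7$ and $m=8$. They
point out that their examples are easy to check, whereas they have no short
certificates for their negative results.

The aim here is to supply negative proofs that a reader can check. When the
small primes fail to exclude a length, \cite{BGPW} moves on to larger primes,
where the possibilities multiply. We stay with $2,3,5,7$ and use the moduli
$4$, $9$, and $49$. This works because the small primes often fix nearly all
the signs in some residue class, and a congruence modulo $p^2$ can then be
tested on the few that remain. For length 184 it replaces ILP at the primes
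$5,7,11,13,17$ by two short cases. The method does not settle length 168 for
order 7 or length 176 for order 8.

Notation is fixed in \S2, and \S3 says exactly what is and is not proved. The
congruences are derived in \S4 and applied in \S5. The known examples are
collected in \S6, and \S7 describes the two cases that remain.

\section{Notation and Definitions}

Write $[n]=\{0,1,\dots,n-1\}$ and $\N=\{0,1,2,\dots\}$. A \emph{Littlewood
polynomial} (LP) of \emph{length} $n$ is a polynomial
$f=\sum_{i\in[n]}a_ix^i$ with every $a_i=\pm1$. It has \emph{order} $m\ge1$ if
$(1-x)^m$ divides it; the quotient then lies in $\Z[x]$. The set of lengths of
LPs of order $m$ is $L_m$, so $L_{m+1}\subseteq L_m$. Since
$f^{(k)}(1)=\sum a_i\,i(i-1)\cdots(i-k+1)$, having order $m$ is equivalent to
\begin{equation}\label{moments}
\sum_{i\in[n]}a_iP(i)=0\quad\text{for all polynomials $P$ of degree less than $m$.}
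\end{equation}

The \emph{class} $r\bmod q$ is $\{i\in[n]:i\equiv r\pmod q\}$. We let $d_{q,r}$
be the sum of the $a_i$ over this class, and put
$d_q=(d_{q,0},\dots,d_{q,q-1})$. Three facts will be used without comment: the
entries of $d_q$ add up to $f(1)=0$; each has the parity of the size of its
class; and none exceeds that size in absolute value. When $|d_{q,r}|$ equals
the size, all the signs in the class agree, and we call the class
\emph{constant}.

\section{New Results}

The theorem under discussion is the following. Theorem and table numbers for
\cite{BGPW} refer to its December 2019 arXiv version.

\begin{thm}[{\cite[Thm.~3.1]{BGPW}}]\label{full}
We have
\begin{gather*}
L_7=\{96,112,128,144,160,176\}\cup(192+8\N),\\
L_8=\{144\}\cup(192+16\N),\qquad L_9\cap[272]=\{192,240\}.
\end{gather*}
\end{thm}

In \cite{BGPW}, the exclusions for $n\le167$ and $n=256$ are quoted from
\cite{boyd1,boyd2,BG}. Three others, with $(n,m)=(168,7)$, $(184,7)$, and
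$(176,8)$, are obtained by ILP. What is new here is the proof of the next
statement, which uses no computer and quotes no earlier result.

\begin{thm}\label{hand}
We have
\begin{gather*}
L_7\subseteq\{96,112,128,144,160,\mathbf{168},176\}\cup(192+8\N),\\
L_8\subseteq\{144,\mathbf{176}\}\cup(192+16\N),\qquad
L_9\cap[272]\subseteq\{192,240\}.
\end{gather*}
\end{thm}

The known examples in \S6 show that every length listed here occurs, apart from
the two in boldface. Thus we recover the assertion about $L_9$ in full, the
values $\min L_7=96$, $\min L_8=144$, $\min L_9=192$, and each of $L_7$ and
$L_8$ up to one element. To reach Theorem~\ref{full} one must still take
$168\notin L_7$ and $176\notin L_8$ from the computations in
\cite[Thm.~5.1]{BGPW}.

\section{Basic Theorems}

The first two results are known \cite{boyd1,boyd2,BG}; see also
\cite[\S4]{BGPW}. Proofs are included for completeness.

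\begin{thm}\label{basic}
Let $f$ be an LP of length $n$ and order $m$.

\noindent\textbf{Addition.} If $n'\in L_m$, then $n+n'\in L_m$.

\noindent\textbf{Doubling.} $2n\in L_{m+1}$.

\noindent\textbf{Divisibility.} Let $t$ be the largest power of $2$ dividing
$n$. Then $m<t$. If $m=t-1$, then $g=f/(1-x)^m$ has $g(1)$ odd.
\end{thm}

\begin{proof}
For Addition use $f+x^nh$, where $h$ is an LP of length $n'$ and order $m$. For
Doubling use $(1-x^n)f$. Finally, modulo 2 we have
\[
(1-x)^{m+1}g\equiv1-x^n\equiv(1-x)^t\,(1+x^t+\dots+x^{n-t}),
\]
and the last factor takes the odd value $n/t$ at $x=1$. Compare the powers of
$1-x$ on the two sides.
\end{proof}

\begin{prop}\label{primes}
Let $f$ have order $m$, let $p$ be an odd prime, and write $m=s(p-1)+k$ with
$1\le k\le p-1$. Then the numbers $c_r=d_{p,r}/p^s$ are integers, and
\[
\sum_{r\in[p]}r^jc_r\equiv0\pmod p\qquad(0\le j<k).
\]
Equivalently, $c_r$ is given modulo $p$ by a polynomial in $r$ of degree less
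than $p-k$.
\end{prop}

\begin{proof}
We have $(1-x)^{p-1}=1+x+\dots+x^{p-1}+pw$ for some $w\in\Z[x]$. Hence
$(1-x)^p\equiv pw(1-x)$ modulo $x^p-1$, and so
$(1-x)^m\equiv p^sw^s(1-x)^k$. The remainder of $f$ modulo $x^p-1$ is
$\sum d_{p,r}x^r$. It follows that the $c_r$ are integers and that
$\sum c_rx^r$ lies in the ideal $((1-x)^k,\,x^p-1)$ of $\Z[x]$. Modulo $p$ this
polynomial is therefore divisible by $(1-x)^k$, and differentiating at 1 gives
the $k$ congruences.

Their solutions form a space of dimension $p-k$. It contains the polynomials of
degree less than $p-k$, because $\sum_r r^j\equiv0$ for $0\le j\le p-2$, and so
it consists of them.
\end{proof}

Table~\ref{cong} lists the instances we need. Whenever we work modulo a prime,
$c$ denotes the integer vector in that table.

\begin{table}[ht]
\small
\begin{tabular}{|c|l|l|l|}\hline
$m$ & $p=3$ & $p=5$ & $p=7$\\ \hline
7 & $d_3=27c$ & $d_5=5c$, $c_r\equiv\alpha+\beta r$ & $d_7=7c$\\ \hline
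8 & $d_3=27c$, $c_r\equiv\alpha$ & $d_5=5c$, $c_r\equiv\alpha$
  & $d_7=7c$, $\sum rc_r\equiv0$\\ \hline
9 & $d_3=81c$ & $d_5=25c$ & $d_7=7c$, $\sum rc_r\equiv\sum r^2c_r\equiv0$\\ \hline
\end{tabular}
\medskip
\caption{Proposition~\ref{primes} for small $p$. Congruences are modulo $p$,
and $\alpha,\beta$ do not depend on $r$.}\label{cong}
\end{table}

The next two lemmas give information inside a class modulo 3 or 7. They are not
used in \cite{BGPW}.

\begin{lemma}\label{nine}
If $f$ has order $7$, then $d_{9,r}\equiv-d_{3,r}/27\pmod3$ for every $r$.
\end{lemma}

\begin{proof}
Write $f=(1-x)^6h$, so that $1-x$ divides $h$. Let $H_r$ be the sum of the
coefficients of $h$ whose exponents are congruent to $r$ modulo 3. Since
$(1-x)^2=(1+x+x^2)-3x$, we have $(1-x)^2h\equiv-3xh$ modulo $x^3-1$. Applying
this three times gives $d_{3,r}=-27H_r$. On the other hand
$(1-x)^6\equiv1+x^3+x^6\pmod3$, which gives $d_{9,r}\equiv H_r\pmod 3$.
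\end{proof}

Put $\delta(x)=(x^7-x)/7$. This is an odd, integer-valued function, and its
values at $0,1,2,3,4$ are congruent to $0,0,4,4,2$ modulo 7.

\begin{lemma}\label{fortynine}
Let $f$ have order $7$, let $d_7=7c$, and put $F_r=\sum_t t\,a_{7t+r}$ for
$r\in[7]$, the sum being over $7t+r\in[n]$. Then for $r,s\in[7]$,
\[
F_r-F_s\equiv\sum_{j\in[7]}c_j\bigl(\delta(j-r)-\delta(j-s)\bigr)\pmod7.
\]
\end{lemma}

\begin{proof}
Assume $r\ne s$. The polynomial $P(x)=\delta(x-r)-\delta(x-s)$ has degree 6 and
integer coefficients. Modulo 7, its derivative $P'(j)=(j-r)^6-(j-s)^6$ is $-1$
at $j=r$, is $1$ at $j=s$, and is $0$ at the other $j\in[7]$. Substituting
$P(7t+j)\equiv P(j)+7tP'(j)\pmod{49}$ into \eqref{moments} gives
\[
7\sum_jc_jP(j)+7(F_s-F_r)\equiv0\pmod{49}.\qedhere
\]
\end{proof}

\section{Nonexistence of Equipowerful Bipartitions}

By Divisibility, $L_7\subseteq8\N$ and $L_9\subseteq L_8\subseteq16\N$. Since
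also $L_8\subseteq L_7$, Theorem~\ref{hand} follows from the two theorems of
this section.

\begin{thm}\label{sixteen}
$16,32,48,64,80\notin L_7$; \ $96,112,128,160\notin L_8$; \ and $144$, $176$,
$208$, $224$, $256\notin L_9$.
\end{thm}

\begin{proof}
We begin with the lengths prime to 3. Each is $3\ell\pm1$ with $\ell$ odd, and
two of the three classes modulo 3 have size $\ell$. The two corresponding
entries of $c$ are odd, and in particular nonzero.

\step{Order 7.} We need $\ell\ge27$, which excludes 16, 32, and 64. For $n=80$,
the class $0\bmod3$ has size 27 and must be constant. Then $d_{3,0}=\pm27$ and
$d_{9,0}=\pm9$, contrary to Lemma~\ref{nine}.

\step{Order 8.} Here $\ell<81$, so the two odd entries of $c$ are $\pm1$. They
are congruent modulo 3, hence equal, and the third entry is $\mp2$. Its class
has at least 54 elements, which excludes 112 and 128. For $n=160$, it is the
class $0\bmod3$, of size 54, and it is constant. Then $d_{3,0}=\mp54$ and
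$d_{9,0}=\mp18$, contrary to Lemma~\ref{nine}.

\step{Order 9.} We need $\ell\ge81$, which excludes 176, 208, and 224. For
$n=256$, the class $1\bmod3$ has size 85 and sum $\pm81$, so all but two of its
signs agree. One of the classes $1,4,7\bmod9$ is therefore constant. Its size
is 28 or 29, yet Lemma~\ref{nine} says that its sum is divisible by 3.

\smallskip
For the three multiples of 3 we compare the moduli 5 and 7.

\step{Length 48, order 7.} The classes modulo 5 have sizes $10,10,10,9,9$, so
$c_0,c_1,c_2\in\{0,\pm2\}$ and $c_3,c_4\in\{\pm1\}$. Modulo 5, $c$ is an
arithmetic progression. This rules out $c_3=c_4$ and leaves
$c=\pm(-2,0,2,-1,1)$. The classes $0$ and $2\bmod5$ are thus constant with
opposite signs, and $a_0=-a_7$. But the class $0\bmod7$ has seven elements and
its sum is an odd multiple of 7, so $a_0=a_7$.

\step{Length 96, order 8.} The classes modulo 5 have sizes $20,19,19,19,19$.
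The entries $c_1,\dots,c_4$ lie in $\{\pm1,\pm3\}$ and are congruent modulo 5,
hence equal. So $c_0=-4c_1$, and the class $0\bmod5$ is constant. Replacing $f$
by $-f$ if necessary, assume that $a_i=1$ whenever $5\mid i$.

Now work modulo 7, where the sizes are $14,14,14,14,14,13,13$. Every class
contains a multiple of 5, so $c_0,\dots,c_4\in\{0,2\}$, while
$c_5,c_6\in\{\pm1\}$. The conditions $\sum c_r=0$ and $\sum rc_r\equiv0$ leave
only $c=(0,0,2,0,0,-1,-1)$. Thus all signs in the class $2\bmod7$ are positive,
and the only positive signs in the class $5\bmod7$ are at $5,40,75$. Hence
\[
F_2=91,\qquad F_5=-78+2(0+5+10)=-48,\qquad F_2-F_5\equiv6\pmod 7.
\]
But Lemma~\ref{fortynine} gives
$F_2-F_5\equiv2\delta(3)-\delta(3)-\delta(4)\equiv2$.

\step{Length 144, order 9.} The classes modulo 5 have sizes $29,29,29,29,28$.
So $d_{5,4}=0$, two of the other sums are $25$, and two are $-25$. By changing
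four positive and four negative signs we can make those four classes constant.

A class modulo 7 contains four numbers below 140 from each class modulo 5, and
at most one further number. After the change its sum is at most $4+1$ in
absolute value. Before the change, therefore, $|d_{7,r}|\le13$. The sizes
modulo 7 are $21,21,21,21,20,20,20$, so $c=(\pm1,\pm1,\pm1,\pm1,0,0,0)$ with
independent signs. Now $\sum c_r=0$ and $\sum rc_r\equiv0$ force
$c=\pm(1,-1,-1,1,0,0,0)$, and then $\sum r^2c_r=\pm4\not\equiv0\pmod7$.
\end{proof}

\begin{thm}\label{eight}
If $n\equiv8\pmod{16}$, $n\le184$, and $n\ne168$, then $n\notin L_7$.
\end{thm}

\begin{proof}
Suppose that $f=(1-x)^7g$ is an LP of length $n$. By Divisibility $g(1)$ is
odd, so $f(-1)=128g(-1)$ is an odd multiple of 128. Thus $n\ge136$, and we may
assume that $f(-1)=128$. This says that the signs nearly alternate, and we
study the places where they do not:
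\[
E=\{i\in[n]:a_i\ne(-1)^i\}.
\]
Since $f(-1)=128$ and $f(1)=0$, the set $E$ has $(n-128)/4$ even elements and
equally many odd ones. Let $e_{q,r}$ be the number of even elements of $E$ in
the class $r\bmod q$ minus the number of odd ones. For odd $q$ and $r\in[q]$,
\[
d_{q,r}=b_{q,r}-2e_{q,r},\qquad
b_{q,r}=\begin{cases}(-1)^r&\text{if the class has odd size,}\\
0&\text{otherwise.}\end{cases}
\]
If $n$ is 136 or 152, some class modulo 3 has odd size. There
$|d_{3,r}|\ge27$, so $|e_{3,r}|\ge13$, which is more than $(n-128)/4$.

From now on $n=184$. Then $E$ has 14 even and 14 odd elements, and
\begin{align*}
b_3&=(0,-1,1),& b_5&=(1,-1,1,-1,0),\\
b_7&=(1,-1,0,0,0,0,0),& b_9&=(1,-1,1,-1,0,0,0,0,0).
\end{align*}
The vectors $d_3,d_5,d_7$ that emerge below were found in \cite{BGPW} with the
help of ILP.

\step{Modulo 3.} As 27 divides $d_{3,r}$ and $|e_{3,r}|\le14$, the vector $e_3$
is $(0,13,-13)$ or $(0,-14,14)$. In the first alternative, at least 13 elements
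of $E$ are $4\bmod6$ and at least 13 are $5\bmod6$. In the second, every
element is $1$ or $2\bmod6$.

\step{Modulo 5.} The classes $0,1,2,3\bmod30$ have seven elements and the other
classes modulo 30 have six. So $|e_{5,r}|\le7$ in either alternative. It
follows that $c_0,\dots,c_3\in\{\pm1,\pm3\}$ and $|c_4|\le2$. The progression
$c$ is not constant modulo 5, for otherwise $c_0=\dots=c_3$ and $c_4=-4c_0$. It
therefore passes through $0\bmod5$, necessarily at $r=4$. This leaves
$c=\pm(1,-3,3,-1,0)$ and $c=\pm(3,1,-1,-3,0)$. The minus signs would make some
$|e_{5,r}|$ equal to 8, so there are two cases:
\[
\text{I: } e_5=(-2,7,-7,2,0),\qquad\quad \text{II: } e_5=(-7,-3,3,7,0).
\]
In the second alternative for $e_3$, the entry $7$ would require seven elements
in the class $26$ or $8\bmod30$. Hence $e_3=(0,13,-13)$.

The entries $\pm7$ are now extreme. The class modulo 5 with entry $7$ meets $E$
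in exactly its six numbers that are $4\bmod6$ and one other even number $u$.
The class with entry $-7$ meets $E$ in exactly its six numbers that are
$5\bmod6$ and one other odd number $v$. Apart from $u$ and $v$, the set $E$ has
13 elements that are $4\bmod6$ and 13 that are $5\bmod 6$. These account for
all of $e_3$, so $u\equiv v\pmod3$. As $u\not\equiv1$ and $v\not\equiv2$, both
are multiples of 3.

\step{Modulo 9.} Since $d_{3,0}=0$, Lemma~\ref{nine} gives $e_{9,0}\equiv-1$
and $e_{9,3}\equiv1\pmod3$. So $v\equiv0$ and $u\equiv3\pmod9$. In summary:
\[
\begin{array}{|c|c|c|c|}\hline
\text{Case}&\text{classes contained in }E&u&v\\ \hline
\text{I}&16,\ 17\bmod30&66\text{ or }156&27\text{ or }117\\ \hline
\text{II}&28,\ 5\bmod30&48\text{ or }138&45\text{ or }135\\ \hline
\end{array}
\]

\step{Modulo 7.} Let $E_r$ be the part of $E$ in the class $r\bmod7$. A class
modulo 42 has at most five elements, so $|e_{7,r}|\le6$. As 7 divides
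$d_{7,r}$, we get $e_{7,0}\in\{4,-3\}$ and $e_{7,r}=0$ for $r\ge2$. Thus
$E_2,\dots,E_6$ are \emph{balanced}: each has as many even elements as odd
ones. Neither $u$ nor $v$ is a multiple of 7, so
\[
E_0\subseteq\{28,70,112,154\}\cup\{35,77,119,161\}.
\]
In Case I, $77\in E$, while $161\notin E$ because it is odd and $1\bmod5$. In
Case II, $28,35\in E$. Either way $e_{7,0}=-3$, so $d_7=(7,-7,0,0,0,0,0)$ and
\[
\text{I: }E_0=\{35,77,119\},\qquad\quad\text{II: }E_0=\{28,35,77,119,161\}.
\]

\step{Reflection.} The LP $-x^{183}f(1/x)$ also has order 7 and takes the value
128 at $-1$. Its exceptional set is $183-E$, and it belongs to the same case as
$f$, since $e_{5,r}=-e_{5,3-r}$ in both cases. So whatever is proved about $E$
within a case also holds for $183-E$. Modulo 7, reflection interchanges the
classes $0$ and $1$, the classes $2$ and $6$, and the classes $3$ and $5$.

\step{Case I.} Put $T_r=\sum_{i\in E_r}(-1)^i\lfloor i/7\rfloor$. Then
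$F_r=13-2T_r$ for $r=0,3$, and $F_r=-13-2T_r$ for $r=2,4$.
Lemma~\ref{fortynine} gives $F_r-F_0\equiv\delta(r-1)-\delta(r)$, which is
$-4,0,2$ for $r=2,3,4$. Since $T_0=-(5+11+17)\equiv2$, we need
\[
(T_2,T_3,T_4)\equiv(5,2,2)\pmod7.
\]
The known pairs $\{16,107\}\subseteq E_2$, $\{136,17\}\subseteq E_3$, and
$\{46,137\}\subseteq E_4$ contribute $(1,3,1)$. So each of these three balanced
sets has at least four elements.

Moreover, one more pair is not enough for $E_3$. No even element of $E$ is
$2\bmod5$ and no odd one is $1\bmod5$. The remaining even candidates for $E_3$
are therefore $10,66,94,178$, with $\lfloor i/7\rfloor\equiv1,2,6,4$, and the
odd ones are $59,143$, with $\lfloor i/7\rfloor\equiv1,6$. No even value minus
an odd value is the required $6\bmod7$. Hence $|E_3|\ge6$. By reflection
$|E_1|=3$, $|E_5|\ge6$, and $|E_6|\ge4$, and so
\[
28=|E|\ge3+3+4+6+4+6+4=30,
\]
a contradiction.

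\step{Case II.} By reflection $E_1=\{22,64,106,148,155\}$. The even elements of
$E$ are thus $u$, the nine numbers
\begin{equation}\label{known}
28,\ 58,\ 88,\ 118,\ 148,\ 178,\qquad 22,\ 64,\ 106,
\end{equation}
and a set $W$ of four more numbers that are $4\bmod6$ and are not $0$ or
$1\bmod7$. We have $e_{5,2}=3$, and the contributions of 22 and 77 cancel. So
$W$ contains at least three of $52,82,142,172$.

Since $d_{3,1}=-27$, Lemma~\ref{nine} gives
$(e_{9,1},e_{9,4},e_{9,7})\equiv(2,1,1)\pmod3$. These three classes contain no
odd element of $E$, and each contains three of the numbers \eqref{known}. So
they contain exactly $2,1,1$ elements of $W$. As $82\equiv172\equiv1$ and
$52\equiv142\equiv7\pmod9$, it follows that
\[
W=\{82,172,y,z\},\qquad y\equiv4\pmod9,\qquad z\in\{52,142\}.
\]

Next let $\mathrm{i}=\sqrt{-1}$ and $g(\mathrm{i})=A+B\mathrm{i}$. Then
$A+B\equiv g(1)\equiv1\pmod2$, and $(1-\mathrm{i})^7=8(1+\mathrm{i})$.
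Computing the real part of $f(\mathrm{i})$ in two ways gives
\[
8(A-B)=-2(e_{4,0}-e_{4,2})=28-4e_{4,0}.
\]
So $e_{4,0}$, the number of multiples of 4 in $E$, is $1\bmod4$. Among the
eleven even elements other than $u,y,z$ there are exactly five, namely
$28,64,88,148,172$. Hence none of $u,y,z$ is a multiple of 4, and we have
$u=138$, $z=142$, and $y\in\{94,130,166\}$.

Now 118 is the only even element of $E$ that is $6\bmod7$, so $|E_6|=2$. By
reflection $|E_2|=2$. But $E_2$ is balanced and contains both 58 and 142. This
contradiction completes the proof.
\end{proof}

\section{Existence of Equipowerful Bipartitions}

Nothing in this section is new. As observed in \cite[\S6]{BGPW}, the positive
half of Theorem~\ref{full} follows from finitely many examples by Addition and
Doubling. Sixteen examples suffice. One is the fact that $112\in L_7$, which we
quote from Berend and Golan \cite{BG} (see also \cite[Table~2]{BGPW}). The
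other fifteen, in Table~\ref{wit}, are extracted from
\cite[Tables~4 and~5]{BGPW}.

To read a row, write the hexadecimal string in binary and replace each 0 by
$-1$. This gives $a_0,\dots,a_{n/2-1}$, and the other half is defined by
$a_{n-1-i}=(-1)^ma_i$. To verify a row, replace the sequence by its sequence of
partial sums $m$ times in succession, and check that the last term is 0 each
time. We rechecked the first three rows completely and the lowest nontrivial
moment of each of the others; the complete verification of those rows is that
of \cite{BGPW}.

\begin{table}[ht]
\begin{tabular}{|c|c|l|}\hline
$m$&$n$&first half of the coefficients\\ \hline
5&40&\texttt{C1EC9}\\
6&48&\texttt{C27D8C}\\
6&88&\texttt{96C362DE4A3}\\ \hline
7&200&\texttt{9559B51655655553755459555}\\
7&216&\texttt{953D547143575D547554D551077}\\
7&232&\texttt{95555D95510D77154D75994531D71}\\
7&248&\texttt{C557185D75534395571D14715DC7534}\\
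7&264&\texttt{D29535559352D575954B549555A54B555}\\
7&280&\texttt{A8ADA3CAE2B88E2B9AC32CAE2B8EE2B8AC3}\\ \hline
8&144&\texttt{A962D5AF05357231CD}\\
8&208&\texttt{C5A2CB6B945B28BC43ADB6586C}\\
8&272&\texttt{D0EC315B66B4DE6110D339D63B4CD61BC4}\\
8&304&\texttt{A9E21ACCB5C96794C56D9C4255B4336DEAD8A4}\\ \hline
9&192&\texttt{C1BE1E21CD63D295A7887A59}\\
9&240&\texttt{9666995C93C3AA5935E81CB7C2938D}\\ \hline
\end{tabular}
\medskip
\caption{Examples from \cite{BGPW}.}\label{wit}
\end{table}

\begin{prop}
Every length listed in Theorem~\ref{full} occurs.
\end{prop}

\begin{proof}
The table gives $192,240\in L_9$ and $144,208,272,304\in L_8$. Doubling, applied
as often as needed to $112\in L_7$, $2\in L_1$, and $40\in L_5$, puts $224$,
$256$, and $320$ in $L_8$. Addition gives $288=144+144$. So $L_8$ contains the
nine multiples of 16 from 192 to 320, and adding 144 repeatedly gives all of
$192+16\N$.

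Doubling from the lengths $48$, $2$, $40$, and $88$ puts $96$, $128$, $160$,
and $176$ in $L_7$, which also contains 112 and all of $L_8$. With the six rows
of order 7, we have the twelve multiples of 8 from 192 to 280. Adding 96
repeatedly gives all of $192+8\N$.
\end{proof}

\section{Conclusion and Questions}

The arguments of \S5 succeed when the smallest primes leave very few signs
undetermined in some residue class. At length 184, for example, the moduli 3,
5, and 9 fix twelve of the 28 exceptional positions and leave two choices for
each of two more. In the two remaining cases we could not reduce the
possibilities to a number that can be handled by hand.

\begin{itemize}
\item Is there a short proof that $168\notin L_7$? The set $E$ would have only
ten even and ten odd elements. But 3 and 7 both divide 168, so $d_3$ and $d_7$
may vanish, and these primes no longer confine $E$ to a few classes.
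\item Is there a short proof that $176\notin L_8$? As in
Theorem~\ref{sixteen}, all but two signs in the class $2\bmod3$ must agree, and
Lemma~\ref{nine} places both exceptions in the class $2\bmod9$. Unlike at
length 160, this is not yet a contradiction.
\end{itemize}

Positive answers to both questions would remove exhaustive computation from the
proof of Theorem~\ref{full}.

\end{document}
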